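\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Tu}{\overline{T}_{\mathrm{user}}}
\newcommand{\Ta}{\overline{T}}

\begin{document}
\title{A Short Proof of the Throughput-Outage Scaling Law of Cache-Aided Wireless Multi-Hop D2D Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Ji, and Molisch studied cache-aided multi-hop device-to-device (D2D) networks with Poisson users and Mandelbrot-Zipf (MZipf) requests. For cache size $S$, library size $M$, Zipf factor $\gamma$, and plateau factor $q$, they gave the optimal throughput at small outage as $\Theta(\sqrt{S/M})$ for $\gamma<1$ and $\Theta(\sqrt{S/q})$ for $\gamma>1$, together with a tradeoff for vanishing outage. We give a short proof of this law that solves no caching optimization and cites no capacity theorem. One caching rule and one admission test cover both regimes and the Zipf case. The achievable scaling is obtained over the whole original parameter range. The outer bound is proved under an assumption on delivery distances that the original argument uses implicitly and, at fixed outage, also for all equal-throughput schemes. We show that it is false for unrestricted schemes.
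\end{abstract}

\begin{IEEEkeywords}
Caching, multi-hop D2D networks, MZipf distribution, outage, scaling laws.
\end{IEEEkeywords}

\section{Introduction}

Much of the demand for wireless video consists of repeated requests for a limited set of files. A cache-aided D2D network stores these files on the devices and lets the devices serve one another. A file then only has to travel from nearby devices that hold it. The throughput per user is therefore governed by the library and the caches, and it need not decay as users are added.

Lee, Ji, and Molisch \cite{LJM} quantified this effect for multi-hop delivery and MZipf popularity. Their derivation solves a caching optimization, estimates the resulting outage separately in each regime, and imports two theorems on the capacity of ad hoc networks. This paper gives a direct proof that needs none of these steps.

\subsection{Related Literature}

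Throughput scaling without caches was introduced by Gupta and Kumar \cite{GK}. Agarwal and Kumar \cite{AK} bounded the transport capacity under the physical model. Franceschetti \emph{et al.} \cite{FDTT} attained the matching order in random networks by routing along percolation highways.

With caches, multi-hop delivery was analyzed on a grid in \cite{GPT}, and the throughput-outage tradeoff was introduced for single-hop delivery in \cite{JCM}. For heavy-tailed popularity, \cite{Jeon} obtained the order $\sqrt{S/M}$ up to subpolynomial factors, and \cite{QC} sharpened the upper bound. The closest work is \cite{LJM}, which builds on \cite{AK,FDTT} and contains the only earlier derivation of the present law known to us. Its authors later separated schemes with and without equal throughput in a single-hop model \cite{LMJ}. There they showed that favoring nearby requests improves the scaling. Sec.~V uses that observation.

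Our tools also have precedents. The lanes of Sec.~III are the highways of \cite{FDTT}, counted by the standard combination of Menger's theorem and planar duality \cite{Kesten}. Reducing wireless routing to routing on a mesh goes back to \cite{KV}, and spreading traffic over intermediate columns is the idea of \cite{VB}. Caching in proportion to popularity is a classical replication rule \cite{CS}. The weakest-transmitter argument of Sec.~IV is a common device in wireless scheduling.

\subsection{Contributions}

The proof rests on three observations. First, a cluster of $\Theta(k^4)$ users can be cut into $k\times k$ blocks so that the routing load depends only on the traffic starting and ending in each block. The traffic need not be a random matching. Second, if half of the caching probability follows the popularity, one Chernoff bound controls both cache misses and the load on sources. An optimal caching policy is then unnecessary. Third, the outer bound follows from counting long links and one use of Jensen's inequality.

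Table~\ref{tb:scope} relates our results to \cite{LJM}. One part of \cite{LJM} cannot be reproduced as written. Its outer bounds are stated for all delivery schemes, and in that generality they are false. We prove them under the assumption used in their original derivation, and we give counterexamples without it. Our caching policy also differs from that of \cite[Thm.~1]{LJM}, about which we make no claim.

\begin{table}[h]
\caption{Scope of the Results}\label{tb:scope}
\centering
\begin{tabular}{|l|l|l|}
\hline
Here & In \cite{LJM} & Added assumption\\ \hline
Theorem~\ref{th:ach} & Achievable scaling in Theorems 2, 3, 7, 8 & None\\ \hline
Theorem~\ref{th:out}(a) & Outer bounds in Theorems 4, 5, 9, 10 & Single-scale delivery\\ \hline
Theorem~\ref{th:out}(b) & The same bounds at fixed outage & Equal throughput\\ \hline
\end{tabular}
\end{table}

\subsection{Paper Organization}

Sec.~II fixes the model. Sec.~III presents the achievable scheme and Sec.~IV the outer bound. Sec.~V treats unrestricted schemes, which cover two extreme parameter ranges and show why the outer bound needs an assumption. Sec.~VI concludes, and the longer proofs are in the appendices.

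\section{Network Setup}

We use the model of \cite{LJM}. Users form a Poisson point process $\mathsf P$ of density $N$ in the unit square, and $n$ is their number. Each user independently requests file $f\in\{1,\dots,M\}$ with probability
\[
P_r(f)=(f+q)^{-\gamma}/H,\qquad H=\sum_{f=1}^M(f+q)^{-\gamma}.
\]
Each user caches $S$ files. The caches are i.i.d.\ and independent of positions and requests. File $f$ is cached with probability $P_c(f)$, so $\sum_fP_c(f)=S$. The parameters $S$ and $\gamma\ge0$, $\gamma\neq1$, are fixed, while $M,N\to\infty$ with $M=o(N)$.

Transmit powers $P_i$ can be chosen freely. A link from $i$ to $j$ carries a fixed rate $R$ when
\[
\frac{P_i\chi d_{ij}^{-\alpha}}{N_0+\sum_{i'\ne i}P_{i'}\chi d_{i'j}^{-\alpha}}\ge\beta ,
\]
and nothing otherwise. Here $d_{ij}$ is the distance, $N_0$ is the noise, and $\alpha>2$ and $\beta,\chi>0$ are constants. A transmitter serves one receiver at a time, with no multicasting or coding across files. Let $T_u\in[0,R]$ be the long-run rate of user $u$. The user is in outage if $T_u=0$, and $N_o$ counts such users. We set
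\[
\Tu=\E\Big[\min_u\E(T_u\mid\mathsf P)\Big],\qquad
\Ta=\frac1N\E\sum_uT_u,\qquad p_o=\frac1N\E N_o .
\]
The first quantity is the throughput of \cite{LJM}. The other two describe a \emph{typical user}, that is, a uniformly placed user added to the Poisson process. Since $n\in[N/2,2N]$ except with exponentially small probability, we have $\Tu\le2\Ta+e^{-\Omega(N)}$. For the same reason, $p_o$ agrees with the outage $\E[N_o/n]$ of \cite{LJM} up to a factor of $2$ and an additive $e^{-\Omega(N)}$. These differences are negligible below.

All regimes are described by
\[
L=\begin{cases}M,&\gamma<1,\\ q+1,&\gamma>1,\end{cases}\qquad
T_*=\sqrt{\frac{S}{\rho L}},\qquad
P_*=\begin{cases}e^{-\rho},&\gamma<1,\\ \rho^{1-\gamma},&\gamma>1.\end{cases}
\]
The parameter $\rho$ may be constant or grow. As in \cite{LJM}, we require $\rho M=o(N)$ if $\gamma<1$ and $\rho L=o(M)$ if $\gamma>1$. Any $q\geq 0$ compatible with this is allowed, including the Zipf case $q=0$. Multiplying $\rho$ by a large constant reduces $P_*$ by any desired constant factor and costs only a constant factor in $T_*$. We may therefore assume $\rho\ge\rho_0$ for a large constant $\rho_0$. Implied constants never depend on $N$, $M$, $q$, or $\rho$.

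We need only the following facts about the popularity:
\begin{equation}\label{eq:pop}
MP_r(M)\ge1-\gamma\quad(\gamma<1),\qquad
P_r(f)=\Theta\big(L^{\gamma-1}(f+q)^{-\gamma}\big)\quad(\gamma>1).
\end{equation}
The first holds because $\frac{f+q}{M+q}\ge\frac fM$ gives $H(M+q)^\gamma\le\sum_f(f/M)^{-\gamma}\le M/(1-\gamma)$. For the second, the first $\lceil L\rceil$ terms give $H\ge2^{-\gamma}L^{1-\gamma}$, and comparison with an integral gives $H\le\frac{\gamma}{\gamma-1}L^{1-\gamma}$.

Finally, let $d_u$ be the mean distance from $u$ to the sources of its bits. The mean distance of a delivered bit is
\[
\ell=\frac{\E\sum_uT_ud_u}{\E\sum_uT_u}.
\]
A scheme has \emph{equal throughput} if all users not in outage receive the same non-random rate. It is \emph{single-scale} if, for some non-random $r=\mathcal O(\ell)$, the typical user receives data from a source farther than $r$ with probability at most $p_o$. This makes precise the step in \cite[Apps.~J and K]{LJM} that bounds individual delivery distances by a multiple of their mean.

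\section{Achievable Throughput-Outage Performance}

We first describe the scheme for a general cluster size and caching weight. We then choose these for $\gamma<1$ and $\gamma>1$.

\subsection{Achievable Caching and File Delivery Scheme}

Fix an integer $k\ge100$ with $8k^4\le N$, and put $J=\lfloor\sqrt{N/(8k^4)}\rfloor$. Cut the unit square into $J\times J$ \emph{clusters}, each cluster into $k\times k$ \emph{blocks}, and each block into $k\times k$ \emph{cells}. The mean number of users in a cell lies between $8$ and $32$.

A \emph{band} is a row or column of blocks in a cluster, so it is $k$ cells wide and $k^2$ cells long. A \emph{lane} is a path of occupied, side-adjacent cells in a band that joins its two short sides. A cluster is \emph{good} if every band has at least $k/2$ disjoint lanes and every block has at most $64k^2$ users. Otherwise it is \emph{bad}. The lanes of the row bands show that a good cluster has at least $k^4/2$ users.

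\begin{lemma}\label{lem:good}
A given cluster is bad with probability at most $3k^3e^{-k}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:good}.\end{proof}

\begin{lemma}\label{lem:route}
Suppose each good cluster has traffic demands among its own users, with at most $B$ units starting and at most $B$ units ending in each block. Then all demands can be carried simultaneously at rate $\Omega(1/B)$ per unit.
\end{lemma}
\begin{proof}See Appendix~\ref{app:route}.\end{proof}

For caching, group the files in order into \emph{bundles} of $S$ files. Let $p_b$ be the probability that a request falls in bundle $b$, and let $w$ be a probability distribution on bundles. Each user stores one bundle, padded with other files if it is incomplete. It chooses bundle $b$ with probability
\[
\pi_b=\tfrac12(p_b+w_b).
\]

Consider a user $u$ in a good cluster whose request lies in bundle $b$. Among the other users of the cluster, let $X$ request from $b$ and let $Y$ store $b$. We \emph{admit} $u$ if $X<4Y$. In that case $u$ takes a fraction $1/Y$ of its data from each of the $Y$ holders. Users who are not admitted are in outage.

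A holder of $b$ serves at most $X+1$ requests and supplies at most $4/(X+1)$ of each. It therefore sends at most $4$ units. Lemma~\ref{lem:route} applies with $B=256k^2$, and all admitted users receive a common rate
\begin{equation}\label{eq:rate}
T_0=\Omega(k^{-2}).
\end{equation}

\begin{lemma}\label{lem:admit}
Given the positions, a user in a good cluster who requests from bundle $b$ is rejected with probability at most $\exp(-k^4w_b/16)$.
\end{lemma}
\begin{proof}
The cluster has $n'\ge k^4/4$ other users, whose requests and caches are independent. By Markov's inequality and $(4/5)^4<1/2$,
\[
\Prb(X\ge4Y)\le\E\big(\tfrac54\big)^{X-4Y}
\le\Big[\big(1+\tfrac{p_b}4\big)\big(1-\tfrac{\pi_b}2\big)\Big]^{n'}
\le e^{-n'w_b/4}.\qedhere
\]
\end{proof}

\subsection{Throughput-Outage Performance}

Take $w_b$ proportional to $b^{-1/2}$ on the first $m$ bundles and zero elsewhere. Then $w_b\ge1/(2\sqrt{bm})$ for $b\le m$. By Lemma~\ref{lem:admit}, a user in a good cluster is rejected with probability at most
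\[
\varepsilon=\sum_bp_b\exp(-k^4w_b/16).
\]

For $\gamma<1$, choose $m=\lceil M/S\rceil$ and $k=\lceil(32\rho m)^{1/4}\rceil$. Every $w_b$ is at least $1/(2m)$, so $\varepsilon\le e^{-\rho}$.

For $\gamma>1$, choose $m=\lceil\rho L/S\rceil$ and $k=\lceil(32m)^{1/4}\rceil$. For $b\le m$, the exponential is at most $e^{-\sqrt{m/b}}=\mathcal O((b/m)^\gamma)$. A file $f$ in bundle $b$ has $f+q\ge b\min\{S,L\}$, so \eqref{eq:pop} gives $p_b=\mathcal O((L/S)^{\gamma-1}b^{-\gamma})$. Hence
\[
\varepsilon=\mathcal O\Big((L/S)^{\gamma-1}\sum_{b\ge1}\min\{m^{-\gamma},b^{-\gamma}\}\Big)
=\mathcal O\big((L/S)^{\gamma-1}m^{1-\gamma}\big)=\mathcal O(\rho^{1-\gamma}).
\]

In both cases,
\begin{equation}\label{eq:par}
\varepsilon=\mathcal O(P_*),\qquad k^4\ge32\rho L/S,\qquad k^{-2}=\Theta(T_*).
\end{equation}
We call the parameters \emph{regular} if
\begin{equation}\label{eq:reg}
\rho L/S\ge\log^4N\qquad\text{and, when }\gamma<1,\qquad\rho^3\le M/(3S).
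\end{equation}

\begin{theorem}\label{th:ach}
For all parameters allowed in Sec.~II, there is a scheme with
\[
\Tu=\Omega(T_*),\qquad p_o=\mathcal O(P_*).
\]
For regular parameters, the scheme of Sec.~III.A achieves this, has equal throughput, and is single-scale. The first condition in \eqref{eq:reg} can be dropped if $\Tu$ is replaced by $\Ta$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:ach}.\end{proof}

\begin{remark}
The two halves of $\pi_b$ have different purposes. The term $w_b$ makes the first $m$ bundles available in the cluster. The term $p_b$ gives a popular bundle enough holders to meet its demand.
\end{remark}

\section{Outer Bound of the Throughput-Outage Performance}

The outer bound combines a limit on how far the network can move data with a limit on how close the data can be stored. Both lemmas hold for every scheme. The first is the transport bound of \cite{GK,AK}, which we prove directly.

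\begin{lemma}\label{lem:transport}
Every scheme satisfies $\ell\,\Ta=\mathcal O(N^{-1/2})$.
\end{lemma}
\begin{proof}
Fix a time slot and $0<x\le\sqrt2$. Cover the network by at most $6/x^2$ squares of side $x$. Suppose $t$ successful links of length at least $x$ have their transmitters in one square. Take the one with the lowest power, and let $a\ge x$ be its length. The other $t-1$ transmitters are within $a+\sqrt2x\le3a$ of its receiver, so $\beta(t-1)\le3^\alpha$.

Thus at most $\min\{n,C/x^2\}$ successful links have length at least $x$, for a constant $C$. Integrating over $x$ bounds their total length by $2\sqrt{Cn}$. Each delivered bit travels at least the distance from its source, so $\sum_uT_ud_u\le2R\sqrt{Cn}$. Now take expectations and use $\E\sqrt n\le\sqrt N$.
\end{proof}

\begin{lemma}\label{lem:miss}
Let $F$ be an integer with $2S\le F\le M$. With probability at least $\frac12FP_r(F)\,e^{-4Nr^2S/F}$, no cache within distance $r$ of the typical user, including its own, holds the requested file.
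\end{lemma}
\begin{proof}
The number of other holders of $f$ within distance $r$ is Poisson with mean at most $4Nr^2P_c(f)$. The probability in question is therefore at least $\sum_{f\le F}P_r(f)\varphi(P_c(f))$, where $\varphi(x)=(1-x)e^{-4Nr^2x}$. The function $\varphi$ is convex and decreasing on $[0,1]$, and $\sum_{f\le F}P_c(f)\le S$. By Jensen's inequality, the sum is at least $FP_r(F)\varphi(S/F)$.
\end{proof}

\begin{theorem}\label{th:out}
There is a constant $c_0>0$ such that every scheme with $p_o\le c_0P_*$ satisfies the following.
\begin{enumerate}
\item[(a)] If it is single-scale, then $\Tu$ and $\Ta$ are $\mathcal O(T_*)$.
\item[(b)] If it has equal throughput, then $\Tu$ and $\Ta$ are $\mathcal O(T_*/P_*)$. For constant $\rho$, this is $\mathcal O(T_*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $r_*=1/(2T_*\sqrt N)$, so that $4Nr_*^2=\rho L/S$. Apply Lemma~\ref{lem:miss} with $F=M$ if $\gamma<1$ and with $F=\lceil\rho L\rceil$ if $\gamma>1$. By \eqref{eq:pop}, there is no copy within $r_*$ with probability at least $3c_0P_*$, for some constant $c_0>0$. Hence, with probability at least $2c_0P_*>p_o$, the typical user is served and all its sources lie beyond $r_*$.

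In case (a), the radius in the definition of a single-scale scheme must exceed $r_*$, so $\ell=\Omega(r_*)$. In case (b), all served users have the same rate, so $\ell\ge2c_0P_*r_*$. Lemma~\ref{lem:transport} gives both claims.
\end{proof}

\begin{corollary}\label{cor:law}
Fix a sufficiently small outage level. Among equal-throughput schemes, and also among single-scale schemes, the optimal $\Ta$ is
\[
\Theta\big(\sqrt{S/M}\big)\ \text{ if }\gamma<1,\qquad
\Theta\big(\sqrt{S/(q+1)}\big)\ \text{ if }\gamma>1.
\]
The same holds for $\Tu$ when $L=\Omega(\log^4N)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:out} with $\rho=\rho_0$ and Theorem~\ref{th:ach} with a sufficiently large constant $\rho$.
\end{proof}

\begin{remark}
For growing $\rho$ and regular parameters, Theorems~\ref{th:ach} and \ref{th:out}(a) show that $(T_*,P_*)$ is the order-optimal tradeoff among single-scale schemes. The Zipf case needs no separate argument.
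\end{remark}

\section{Results for Unrestricted Schemes}

A user with any positive rate is not in outage. A scheme can therefore serve distant requests slowly and nearby requests quickly, as in \cite{LMJ}. The next result uses this freedom. It supplies Theorem~\ref{th:ach} outside the regular range and is not needed inside it.

\begin{proposition}\label{prop:free}
For all parameters allowed in Sec.~II, there is a scheme with $p_o=\mathcal O(P_*)$ and
\[
\Tu=\Omega\big(\max\{\sqrt{S/L},\,P_r(1)^2\}\big).
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:free}.\end{proof}

\begin{remark}
This throughput does not decrease as $\rho\to\infty$. The vanishing-outage bounds in \cite[Thms.~4, 5, 9, 10]{LJM} therefore fail for unrestricted schemes. So does the fixed-outage bound of \cite[Thm.~4]{LJM}: for $\gamma=0.9$ and $q=\log M$, we have $P_r(1)^2=M^{-0.2-o(1)}$, which exceeds $\sqrt{S/M}$ in order.
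\end{remark}

For vanishing outage, equal throughput cannot replace the assumption of Theorem~\ref{th:out}(a).

\begin{proposition}\label{prop:two}
Let $\gamma=2$, $M=q^2$, $N=q^3$, and $\rho=\log q$, with $q\to\infty$. There is an equal-throughput scheme with $p_o=\mathcal O(P_*)$ and $\Tu=\omega(T_*)$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:two}.\end{proof}

\section{Conclusions}

The scaling law of \cite{LJM} follows from a path count, a load count, and a Chernoff bound on the achievable side, and from two elementary inequalities on the converse side. At fixed outage, the law holds for equal-throughput schemes. The additional loss at vanishing outage is a property of single-scale delivery. We have not determined the best vanishing-outage tradeoff for general equal-throughput schemes.

\appendices

\section{Proof of Lemma \ref{lem:good}}\label{app:good}

A \emph{chain} is a sequence of distinct cells in which consecutive cells share a side or a corner. We use two classical facts. By Menger's theorem, the maximum number of disjoint lanes in a band equals the minimum number of occupied cells that meet all its lanes. By planar duality \cite[Ch.~2]{Kesten}, a set of cells that meets every side-adjacent path between two opposite sides of a rectangle contains a chain joining the other two sides.

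Suppose a band has fewer than $k/2$ disjoint lanes. Then fewer than $k/2$ occupied cells, together with the empty cells, block every path along the band. They contain a chain joining the long sides. This chain has at least $k$ cells, and more than half of its first $k$ cells are empty.

At most $k^28^k$ chains of $k$ cells start on a given long side. Cells are empty independently, each with probability at most $e^{-8}$. The band therefore fails with probability at most
\[
k^28^k\cdot2^ke^{-4k}\le k^2e^{-k}.
\]
The population $Z$ of a block satisfies
\[
\Prb(Z>64k^2)\le2^{-64k^2}\E2^Z\le2^{-64k^2}e^{32k^2}\le e^{-k}.
\]
A union bound over the $2k$ bands and $k^2$ blocks proves the lemma.

\section{Proof of Lemma \ref{lem:route}}\label{app:route}

\emph{Scheduling.} Consider the tiling by cells or by blocks, with tile side $s\le1$. Color it periodically with $K^2$ colors and activate one color at a time. In each active tile, let one user send with power $P$ to a user in the same or a side-adjacent tile. The received power is at least $P\chi(3s)^{-\alpha}$, and the interference is at most
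\[
P\chi s^{-\alpha}\sum_{i\ge1}8i\,(iK-2)^{-\alpha}.
\]
Since $\alpha>2$, all these links succeed when $K$ and $P$ are large constants. Thus every tile can send a total rate $R/K^2$ over such links.

\emph{Routing.} Fix one relay in each occupied cell and a family of at least $k/2$ disjoint lanes in each band. A lane visits every block of its band. Split a demand from block $(i,j)$ to block $(i',j')$ evenly over the $k$ columns $h$. Route each part through the blocks
\[
(i,j)\to(i,h)\to(i',h)\to(i',j'),
\]
using lanes of row $i$, column $h$, and row $i'$, and dividing each leg evenly among the lanes of its band. Four direct hops, each inside one block, complete the route. One enters the first lane, two change lanes, and one reaches the destination.

\emph{Loads.} At most $kB$ units start in a row and at most $kB$ end there. A row band therefore carries at most $2kB$ units, and each of its lanes at most $4B$. A column band carries a fraction $1/k$ of at most $k^2B$ units, so each of its lanes carries at most $2B$. A cell lies on at most one lane of each kind, so it sends at most $6B$ units.

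In a given block, each of the four kinds of direct hop carries at most $B$ units. For lane changes, this holds because the block handles a fraction $1/k$ of the traffic starting, or ending, in its row. Time-sharing between the cell and block schedules now gives rate $R/(10K^2B)$ per unit.

\section{Proof of Theorem \ref{th:ach}}\label{app:ach}

Outside the regular range, the first claim follows from Proposition~\ref{prop:free}, since $T_*\le\sqrt{S/L}$. We prove the remaining claims for the scheme of Sec.~III, which has equal throughput by construction.

\emph{Outage.} Let $Z$ be the population of a cluster, so $\E Z^2\le2(\E Z)^2$. By Cauchy--Schwarz and Lemma~\ref{lem:good}, the typical user lies in a bad cluster with probability
\[
\frac{\E[Z\mathbf 1_{\rm bad}]}{\E Z}\le\sqrt{6k^3e^{-k}}=\mathcal O(e^{-k/3}).
\]
If $\gamma<1$, then \eqref{eq:par} and the second condition in \eqref{eq:reg} give $k\ge3\rho$. If $\gamma>1$, then $e^{-k/3}=\mathcal O(k^{-4(\gamma-1)})=\mathcal O(\rho^{1-\gamma})$. In both cases, $p_o\le\varepsilon+\mathcal O(e^{-k/3})=\mathcal O(P_*)$.

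\emph{Throughput.} Since $\rho_0$ is large, $\varepsilon\le1/2$. Every user in a good cluster thus has $\E(T_u\mid\mathsf P)\ge T_0/2$, and $\Ta\ge T_0/4$. The first condition in \eqref{eq:reg} gives $k\ge\log N$. In that case some cluster is bad with probability at most $3J^2k^3e^{-k}\le1/2$, so $\Tu\ge T_0/4$. By \eqref{eq:rate} and \eqref{eq:par}, $T_0=\Omega(T_*)$.

\emph{Single scale.} All sources lie within $\sqrt2/J$ of their destinations. Given the positions, a user $u$ in a good cluster takes the same expected amount of data from each of the at least $k^4/4$ other users, by symmetry. A disc of radius $1/(100J)$ meets at most $(k/50+2)^2\le(k/25)^2$ blocks of the cluster, which hold fewer than $k^4/8$ users. At least half of the other users are thus farther than $1/(100J)$ from $u$. Hence $\ell\ge1/(200J)$.

\section{Proof of Proposition \ref{prop:free}}\label{app:free}

Use the caching policy of Sec.~III.B. During a third of the time, serve one by one, by direct transmission, all users whose request is cached anywhere. Then $p_o\le\sum_bp_be^{-N\pi_b}\le\varepsilon=\mathcal O(P_*)$.

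For the throughput we use the following sufficient condition of Kesselheim \cite[Sec.~3]{Kess}. There is a constant $\tau\in(0,1)$, depending only on $\alpha$ and $\beta$, such that a set of links succeeds simultaneously with suitable powers if each link $v\to u$ in it satisfies
\begin{equation}\label{eq:kess}
\sum_{v'\to y}\bigg[\Big(\frac{|v'-y|}{|v'-u|}\Big)^\alpha+\Big(\frac{|v'-y|}{|v-y|}\Big)^\alpha\bigg]\le\tau .
\end{equation}
The sum runs over the other links of the set that are no longer than $v\to u$.

\begin{lemma}\label{lem:near}
For any distinct positions and any $1\le j<n$, each user $u$ can be assigned a set $A_u$ of $j$ other users with the following property. Given the caches, let $h_u$ be the probability that the request of $u$ is held in $A_u$. Then all users can simultaneously receive expected rates $\Omega(\min\{h_u,1/j\})$.
\end{lemma}
\begin{proof}
Let $\delta(y)$ be the distance from user $y$ to its $j$th nearest neighbor. Fix $u$, choose the unit of length so that $\delta(u)=1$, and put $\sigma(y)=\min\{\delta(y),1\}$. Let $A_u$ consist of the $j$ users $v\ne u$ with the largest values of $\sqrt{\sigma(v)}-|v-u|$. This is a penalized maximization in the style of \cite{Ekeland}. Comparison with the $j$ nearest neighbors shows that $A_u$ lies within distance $2$ of $u$. Moreover, for $x\in A_u\cup\{u\}$ and $y\notin A_u\cup\{u\}$,
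\begin{equation}\label{eq:sig}
\sqrt{\sigma(y)}\le\sqrt{\sigma(x)}+|x-y| .
\end{equation}
We claim that each such $x$ satisfies
\begin{equation}\label{eq:pack}
\sum_{y\ne x}\min\Big\{1,\frac{\sigma(y)}{|x-y|}\Big\}^\alpha=\mathcal O(j).
\end{equation}

The users in $A_u\cup\{u\}$ and those closer to $x$ than $\sigma(x)$ contribute $\mathcal O(j)$. Group the rest into annuli $d\le|x-y|<2d$, with $d=2^i\sigma(x)$ and $i\ge0$. By \eqref{eq:sig}, the users in such an annulus have $\sigma(y)\le s_d:=\min\{1,2\sigma(x)+8d^2\}\le10d$. A square of side $s/2$ holds at most $j$ users with $\sigma(y)\ge s$. For $s\le s_d$, the annulus therefore holds $\mathcal O(jd^2/s^2)$ such users. Summing over dyadic ranges of $\sigma(y)$, the annulus contributes $\mathcal O(j(s_d/d)^{\alpha-2})$. Since
\[
s_d/d\le2\sigma(x)/d+8\min\{d,1/d\},
\]
the sum over $d$ is bounded by geometric series. This proves \eqref{eq:pack}.

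Now fix the caches and a small constant $\eta>0$. A user $u$ whose request is held in $A_u$ may bid for a link from one of these holders. Thin the bids so that $u$ bids with probability $\min\{h_u,\eta/j\}$. Different users bid independently. Keep a bid if it satisfies \eqref{eq:kess} with the sum taken over all other bids that are no longer. The kept links can run simultaneously.

Condition on a bid $v\to u$, again with $\delta(u)=1$. Any bid $v'\to y$ that is no longer has length at most $\min\{2\delta(y),2\}=2\sigma(y)$. Truncate both of its ratios in \eqref{eq:kess} at $1$. Since $|u-y|\le|v'-u|+|v'-y|$, the first is at most $\min\{1,4\sigma(y)/|u-y|\}$. The second is at most $\min\{1,2\sigma(y)/|v-y|\}$, read as $1$ if $y=v$. By \eqref{eq:pack}, the truncated sum has mean $\mathcal O(\eta)$, which is at most $\tau/2$ for small $\eta$. With probability at least $1/2$, it is at most $\tau<1$. No truncation is then active, and the bid is kept.
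\end{proof}

During the second third of the time, apply Lemma~\ref{lem:near} with $j=\lceil\sqrt{L/S}\rceil$. Note that $n>j$ with probability tending to one. By \eqref{eq:pop}, there are $\Theta(j^2)$ bundles with $p_b=\Omega(j^{-2})$. Since $\pi_b\ge p_b/2$, each of them is stored in $A_u$ with probability $\Omega(1/j)$. The number $Z\le j$ of these bundles stored in $A_u$ thus has mean $\Omega(j)$. As $\min\{h_u,1/j\}=\Omega(Z/j^2)$, every user has $\E(T_u\mid\mathsf P)=\Omega(1/j)=\Omega(\sqrt{S/L})$.

During the last third, apply the lemma with $j=1$. Here $\E h_u\ge p_1\pi_1\ge P_r(1)^2/2$, which gives the other term.

\section{Proof of Proposition \ref{prop:two}}\label{app:two}

Put $\theta=\rho^{-1/2}$, $m_1=\lceil\theta\rho L/S\rceil$, and $m_2=\lceil\rho L/S\rceil$. By \eqref{eq:pop}, a request lies beyond bundle $m_1$ with probability $\mathcal O(\theta)$ and beyond bundle $m_2$ with probability $\mathcal O(1/\rho)$. Take $w=(1-\theta)U_1+\theta U_2$, where $U_i$ is uniform on the first $m_i$ bundles.

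Time-share two runs of the scheme in Sec.~III.A. The first serves $b\le m_1$ with $k_1^4=\Theta(m_1\log\rho)$. The second serves $m_1<b\le m_2$ with $k_2^4=\Theta(\theta^{-1}m_2\log\rho)$. With large enough constants, Lemma~\ref{lem:admit} bounds the rejection probability in each run by $1/\rho$.

In the second run, only users who request or store a bundle beyond $m_1$ are endpoints of demands. Their number in a block is Poisson with mean $\mathcal O(\theta k_2^2)=\mathcal O(k_1^2)$. By Lemma~\ref{lem:good} and the Poisson tail bound, with probability $1-\exp(-q^{\Omega(1)})$ all these numbers are $\mathcal O(k_1^2)$ and all clusters of both runs are good. Serve nobody if this event fails. Otherwise, Lemma~\ref{lem:route} applies to both runs with $B=\mathcal O(k_1^2)$. Hence $p_o=\mathcal O(1/\rho)$, and both the common rate and $\Tu$ are
\[
\Omega(k_1^{-2})=\Omega\big(T_*\,\rho^{1/4}/\sqrt{\log\rho}\big)=\omega(T_*).
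\]

\end{document}
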